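\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{propA}{Proposition A}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand\R{\mathbb R}
\newcommand\B{\mathbb B}
\newcommand\E{\mathbb E}
\newcommand\PP{\mathbb P}
\newcommand\ee{\mathrm e}
\newcommand\dd{\,\mathrm d}
\newcommand\cc{\mathfrak c}
\newcommand\eps{\varepsilon}
\newcommand\ip[2]{\langle #1,#2\rangle}

\title{The boundary of the high-dimensional Poisson polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $K$ be the convex hull of a homogeneous Poisson process in the unit ball of $\R^d$, with mean number of points $N\gg d$. We determine the fluctuations of the boundary of $K$ as $d\to\infty$. After rescaling, the radius-vector function converges as a process to a stationary Gaussian field, which does not depend on how fast $N$ grows. The covariance is explicit and has a singularity of order $r^{10/3}$, which reflects a H\"older exponent $2/3$ for the facet normals. The convergence also holds for a random section of one typical polytope. We deduce that $K$ is close to a centered ball in volume exactly when $\log N\gg\sqrt d$, prove two conjectures of Calka and Dadoun on its mean volume, and obtain the limit law of the value of a Gaussian linear program.
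\end{abstract}
\maketitle

\section{Introduction}
Random convex hulls serve as test cases in asymptotic convex geometry, and their polars are the feasible regions of random linear programs. In both roles, the first question is where their boundary lies and what it looks like. For points in a ball of fixed dimension, the answer is given by the functional limit theorems of Calka, Schreiber and Yukich~\cite{CSY}. When the dimension grows, general results locate the hull up to constant factors~\cite{DGT}. Finer results concern single statistics, such as the volume~\cite{BKT} or the heights of the facets~\cite{BO}.

Let $K=K^d_\lambda$ be the convex hull of a Poisson process of intensity $\lambda=\lambda(d)$ in the unit ball $\B^d$. Put $\kappa_d:=|\B^d|$ and $N:=\lambda\kappa_d$. Calka and Dadoun~\cite{CD} proved that the support function of $K$ has Gumbel fluctuations as $d\to\infty$. They distinguished a \emph{subcritical}, a \emph{critical} and a \emph{supercritical} regime, according as $\frac1d\log N$ tends to $0$, to some $x\in(0,\infty)$, or to $\infty$. The boundary itself is described by the \emph{radius-vector function}
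\[\rho(u):=\sup\{t>0:tu\in K\},\qquad u\in\mathbb S^{d-1}.\]
For $\rho$ they obtained an upper bound in the subcritical regime and the first order in the supercritical one, and they proposed the study of the whole process. The obstacle is that the support function in a given direction depends on one point of the sample, whereas $\rho(u)$ depends on $d$ points selected by a linear program.

We find the limit of this process under the sole assumption
\begin{equation}\label{H}\tag{H} N/d\to\infty .\end{equation}
Let $\varphi$ and $\bar\Phi$ be the density and the tail function of a standard normal variable $G$. For $t\in(0,1)$, set
\[\omega(t):=t\sqrt{\frac d{1-t^2}},\qquad \Theta(t):=\frac{\lambda\kappa_{d-1}(1-t^2)^{(d+1)/2}}{d\,t}.\]
When $\omega(t)\to\infty$, the quantity $\Theta(t)$ is equivalent to the mean number of points above height $t$. For $\omega>0$, set
\begin{equation}\label{eq:c}
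\cc(\omega):=\frac{\omega\,\bar\Phi(k)}{\varphi(\omega)},\qquad\text{where $k>0$ solves}\qquad \omega^2=\frac{k\bar\Phi(k)}{\varphi(k)-k\bar\Phi(k)}.
\end{equation}
We shall see that $\cc(\omega)=\ee+O(\omega^{-2})$ as $\omega\to\infty$. Let $\rho_*$ be the largest solution of $\Theta(t)\,\cc(\omega(t))=d$, and let $\omega_*:=\omega(\rho_*)$. Thus the cap above height $\rho_*$ holds about $d/\ee$ points.

\begin{theorem}[Fluctuations in one direction]\label{thm:one}
Under \eqref{H}, for any direction $u$,
\[\sqrt d\,\omega_*^2\Bigl(\frac{\rho(u)}{\rho_*}-1\Bigr)\Longrightarrow 2G .\]
Moreover $\omega_*\to\infty$, and
\[\begin{cases}
\omega_*^2\sim2\log(N/d),\quad \rho_*\sim\sqrt{\tfrac2d\log(N/d)},&\text{in the subcritical regime},\\[.3em]
\omega_*^2\sim d(\ee^{2x}-1),\quad \rho_*\to\sqrt{1-\ee^{-2x}},&\text{in the critical regime},\\[.3em]
\omega_*^2\sim dN^{2/(d+1)},\quad 1-\rho_*\sim\frac12N^{-2/(d+1)},&\text{in the supercritical regime}.
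\end{cases}\]
\end{theorem}

We now consider all nearby directions at once. The relevant angular scale is $1/\omega_*$. Let $u_0$ be the first basis vector, identify $u_0^\perp$ with $\R^{d-1}\supset\R^m$, and put
\[u(x):=\frac{\omega_*u_0+x}{|\omega_*u_0+x|},\qquad x\in\R^{d-1}.\]
The limit is expressed through the function
\[\Psi(\Delta):=\int_\Delta^\infty2s\,\bar\Phi(s/2)\dd s=(4-\Delta^2)\bar\Phi(\Delta/2)+2\Delta\varphi(\Delta/2).\]
For $r\ge0$, let $\Delta(r)\ge0$ be the unique solution of
\begin{equation}\label{eq:Delta}
\Delta^2-4+2\Psi(\Delta)=r^2,
\end{equation}
and define
\[q(r):=\Psi(\Delta(r)),\qquad C(r):=\int_r^\infty s\,q(s)\dd s .\]

\begin{theorem}[Functional limit]\label{thm:main}
Assume \eqref{H} and fix $m\ge1$. Then
\[\Bigl(\sqrt d\,\omega_*^2\Bigl(\frac{\rho(u(x))}{\rho_*}-1\Bigr)\Bigr)_{x\in\R^m}\Longrightarrow(Z(x))_{x\in\R^m}\]
for the topology of locally uniform convergence, where $Z$ is the centered Gaussian field with covariance $\E Z(x)Z(x')=C(|x-x'|)$.

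More strongly, replace $u(x)$ by $Ou(x)$, where $O$ is a uniform orthogonal matrix independent of $K$. Then the conditional law of the process given $K$ converges in probability to the law of $Z$.
\end{theorem}

\begin{remark}
As $r\to0$ we have
\begin{equation}\label{eq:exp}
\Delta(r)\sim(9\pi/2)^{1/6}\,r^{2/3},\qquad C(r)=4-r^2+\tfrac3{20}(9\pi/2)^{1/3}\,r^{10/3}+O(r^4).
\end{equation}
So $Z$ is once but not twice differentiable in mean square. In particular, the facets are no longer visible in the limit, contrary to what happens in fixed dimension.
\end{remark}

The function $\Delta$ has a direct geometric meaning. Let $n(u)$ be the outer unit normal of the facet through $\rho(u)u$.

\begin{theorem}[Facet normals]\label{thm:normals}
Assume \eqref{H}, and let $u,u'$ be directions with $\omega_*|u-u'|\to r<\infty$. Then, in probability,
\[\omega_*|n(u)-u|\to\sqrt2\qquad\text{and}\qquad\omega_*|n(u)-n(u')|\to\Delta(r).\]
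\end{theorem}

These results also tell when the polytope has a limit shape in the sense of volume.

\begin{corollary}[Limit shape and volume]\label{cor:vol}
Assume \eqref{H}.
\begin{enumerate}
\item[(i)] If $\log N\gg\sqrt d$, then $\E|K\triangle\rho_*\B^d|=o(|\rho_*\B^d|)$. In particular $\E|K|\sim\kappa_d\rho_*^d$.
\item[(ii)] If $\log N=O(\sqrt d)$, there is $c>0$ such that, with high probability, $|K\triangle r\B^d|\ge c\,|r\B^d|$ for all $r>0$.
\item[(iii)] Throughout the supercritical regime, $-\log(\E|K|/\kappa_d)\sim\frac d2N^{-2/(d+1)}$.
\end{enumerate}
\end{corollary}
Part (iii) contains the two conjectures made at the end of \cite[Section~5]{CD}. Finally, the limit field is not specific to the ball.

\begin{theorem}[Gaussian polytopes and linear programs]\label{thm:gauss}
Let $K$ be the convex hull of the rows of an $N\times d$ standard Gaussian matrix $A$, with $N/d\to\infty$. Define $k$ by $\bar\Phi(k)=d/N$, and put
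\[\rho_*^2=\omega_*^2:=\frac{k\bar\Phi(k)}{\varphi(k)-k\bar\Phi(k)}.\]
Then the limit laws of Theorems~\ref{thm:one}--\ref{thm:normals} hold. In particular, for any unit vector $c$,
\[\sqrt d\,\rho_*^2\bigl(\rho_*\max\{\ip cx:Ax\le\mathbf 1\}-1\bigr)\Longrightarrow2G .\]
\end{theorem}

The first order of this optimal value is due to Bakhshi, Ostrowski and Tikhomirov~\cite{BOT}, who also studied its limit law numerically. For $N$ proportional to $d$, see Stojnic~\cite{Sto}. Exact formulas for the probability that a Gaussian polytope contains a given point are in~\cite{KZ}. For points on the sphere, and with $N\to\infty$ before $d\to\infty$, Gorodzha, Hoehner and Kur~\cite{GHK} study the symmetric difference between the rescaled hull and the ball, which is an averaged measure of the fluctuations considered here. I know of no earlier limit theorem for the process $\rho$ in growing dimension.

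The proof has three steps, each resting on a known tool. First, seen from a point near its boundary, $K$ generates almost the same cone as a Gaussian sample. Conic integral geometry~\cite{ALMT} then reduces Theorem~\ref{thm:one} to a classical central limit theorem. Gaussian transitions for random cones were obtained in another way in~\cite{GNP}.

Second, we compute the angle between the normals at two boundary points. We build approximate normals by message passing, a proof device introduced in~\cite{Bol,BM2}. Gordon's inequality and convexity show that they are close to the true normals; see~\cite{MM} for a similar use of that inequality.

Third, the normal determines the gradient of $\rho$. We freeze the polytope, randomize the direction, and apply Gaussian interpolation as in~\cite{Cha}. This accounts for the variance created at bounded distances. That variance turns out to equal the total variance $4$ found in the first step, so nothing is left at larger distances.

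The case $N=O(d)$ is not treated here, and no rate of convergence is claimed.

Section~\ref{sec:prelim} collects the properties of the centering and of the covariance. Theorem~\ref{thm:one} is proved in Section~\ref{sec:one}, and Theorems~\ref{thm:main} and~\ref{thm:normals} in Section~\ref{sec:multi}. Section~\ref{sec:cons} contains the proofs of Corollary~\ref{cor:vol} and Theorem~\ref{thm:gauss}.

\medskip\noindent\textbf{Notation.} Limits are taken as $d\to\infty$, and w.h.p.\ means with probability tending to $1$. The symbols $o_\PP$ and $O_\PP$ have their usual meaning. A point of $\R^d$ is written $X=(X^1,X')\in\R\times\R^{d-1}$. Positive parts of vectors are taken coordinatewise.

\section{Preliminaries}\label{sec:prelim}
By Wendel's formula, the origin is interior to $K$ w.h.p.\ \cite[Lemma~2.1]{CD}. We set $\rho:=0$ when it is not, and otherwise ignore this event. For $\sigma>0$ and $\eps\ge0$, let
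\[\mathsf m(\sigma,\eps):=\int_\R\PP(\sigma G>z)\,\ee^{z-\eps z^2/2}\dd z,\qquad
\mathsf s(\sigma,\eps):=\int_\R\E\bigl[z(\sigma G-z)_+\bigr]\ee^{z-\eps z^2/2}\dd z .\]
These functions are smooth up to $\eps=0$. The substitution $a=\sigma G-z$ gives
\begin{equation}\label{eq:ms}
\mathsf m(\sigma,0)=\ee^{\sigma^2/2},\qquad\mathsf s(\sigma,0)=(\sigma^2-2)\,\ee^{\sigma^2/2}.
\end{equation}

\begin{lemma}[The function $\cc$]\label{lem:c}
The function $\mathsf s(\cdot,\omega^{-2})$ has a unique zero $\sigma_\omega$, and $\cc(\omega)=\mathsf m(\sigma_\omega,\omega^{-2})$. As $\omega\to\infty$, we have $\sigma_\omega\to\sqrt2$ and $\cc(\omega)\to\ee$. Moreover $\cc$ is a $C^1$ function of $\omega^{-2}$ in a right neighborhood of $0$.
\end{lemma}
\begin{proof}
The measure $\ee^{z-z^2/2\omega^2}\dd z$ is $\omega/\varphi(\omega)$ times the law $\mathcal N(\omega^2,\omega^2)$. The ratio $\mathsf s/\sigma$ increases strictly in $\sigma$, from $-\infty$ to a positive limit. So the zero exists and is unique.

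Take $z\sim\mathcal N(\omega^2,\omega^2)$. Then $a=\sigma G-z$ has the law of $\sqrt{\omega^2+\sigma^2}\,(G-k)$, with $k=\omega^2/\sqrt{\omega^2+\sigma^2}$. By Gaussian integration by parts, $\E[za_+]=\sigma^2\PP(a>0)-\E a_+^2$. This vanishes if and only if
\[(1-k^2/\omega^2)\bar\Phi(k)=\E(G-k)_+^2=(1+k^2)\bar\Phi(k)-k\varphi(k),\]
which is the equation in \eqref{eq:c}. Any positive solution of it satisfies $k<\omega$, and so corresponds to some $\sigma$. Also $\mathsf m=\omega\bar\Phi(k)/\varphi(\omega)$. The last assertions follow from \eqref{eq:ms} and the implicit function theorem.
\end{proof}

\begin{lemma}[The centering]\label{lem:center}
The estimates of $\omega_*$ and $\rho_*$ in Theorem~\ref{thm:one} hold, and $\Theta(\rho_*)\sim d/\ee$. If $b\in\R$ is fixed and $t=\rho_*\bigl(1+b/(\sqrt d\,\omega_*^2)\bigr)$, then $\omega(t)\sim\omega_*$ and
\begin{equation}\label{eq:window}
\Theta(t)\,\cc(\omega(t))=d-b\sqrt d+o(\sqrt d).
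\end{equation}
\end{lemma}
\begin{proof}
In terms of $\omega=\omega(t)$, we have
\[t^2=\frac{\omega^2}{d+\omega^2},\qquad\Theta=\frac{\lambda\kappa_{d-1}}{\sqrt d\,\omega}\Bigl(1+\frac{\omega^2}d\Bigr)^{-d/2},\qquad\text{and}\qquad\frac{\lambda\kappa_{d-1}}{\sqrt d}\sim\frac N{\sqrt{2\pi}}.\]
For fixed $\omega$ we thus have $\Theta\gg d$, while $\Theta\to0$ as $t\to1$. Hence $\rho_*$ exists for large $d$, $\omega_*\to\infty$, and $\Theta(\rho_*)\sim d/\ee$. Taking logarithms gives
\[\tfrac d2\log(1+\omega_*^2/d)+\log\omega_*=\log(N/d)+O(1),\]
from which the three regimes follow.

For the given $t$, the relative change of $1-t^2$ from its value at $\rho_*$ is $O(d^{-3/2})$, so $\omega(t)\sim\omega_*$. The change of $\omega^{-2}=(dt^2)^{-1}-d^{-1}$ is $o(d^{-1/2})$. Now \eqref{eq:window} follows from Lemma~\ref{lem:c} and
\begin{equation}\label{eq:deriv}
-t\,(\log\Theta)'(t)=(1+1/d)\,\omega(t)^2+1.\qedhere
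\end{equation}
\end{proof}

\begin{lemma}[The covariance]\label{lem:kernel}\leavevmode
\begin{enumerate}
\item[(i)] Let $(U,U')$ be Gaussian, with $\E\ee^U=\E\ee^{U'}=\ee$ and $\operatorname{Var}(U-U')=\Delta^2$. Then
\[\int_\R\E\bigl[(U-z)_+(U'-z)_+\bigr]\ee^{z-1}\dd z=\Psi(\Delta).\]
\item[(ii)] The function $\Delta(r)$ is well defined and continuous, and $q(0)=2$. The sequence defined by $q_0(r)=0$ and $q_{t+1}(r)=\Psi\bigl(\sqrt{r^2+4-2q_t(r)}\bigr)$ converges to $q(r)$.
\item[(iii)] We have $C(0)=4$, and \eqref{eq:exp} holds.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Put $D=U'-U$. Integrating in $z$ gives $\E\bigl[\ee^{\min(U,U')-1}(2+|D|)\bigr]$. Under the probability with density $\ee^{U-1}$, the variable $D$ has law $\mathcal N(-\Delta^2/2,\Delta^2)$. The same holds for $-D$ under the density $\ee^{U'-1}$. For $\Delta>0$ the integral is therefore twice the mean of $(2+D)\mathbf 1_{D>0}$ under this normal law, which is $\Psi(\Delta)$. For $\Delta=0$ it is $2=\Psi(0)$.

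(ii) The left side of \eqref{eq:Delta} vanishes at $0$ and has derivative $2\Delta(1-2\bar\Phi(\Delta/2))>0$. So it is an increasing bijection of $[0,\infty)$. Since $\Psi$ is decreasing, $q_t$ increases to a fixed point in $[0,2]$. The corresponding value of $\sqrt{r^2+4-2q}$ solves \eqref{eq:Delta}.

(iii) By \eqref{eq:Delta}, $r\dd r=(\Delta+\Psi'(\Delta))\dd\Delta$. Hence
\[C(r)=\int_{\Delta(r)}^\infty s\Psi(s)\dd s-\tfrac12q(r)^2.\]
At $r=0$ this equals $\int_0^\infty s^3\bar\Phi(s/2)\dd s-2=6-2$. Finally, $r^2=\frac{2\Delta^3}{3\sqrt{2\pi}}(1+O(\Delta^2))$ and $q=2-\Delta^2/2+r^2/2$, which give \eqref{eq:exp}.
\end{proof}

\section{The radius-vector function in one direction}\label{sec:one}
We first solve a Gaussian model, and then compare the ball with it. We use the following form of the conic Crofton formula~\cite[Section~5]{ALMT}. Let $\mathcal C\subset\R^n$ be a polyhedral cone which is not a subspace. Let $J$ be the dimension of the face whose relative interior contains the projection onto $\mathcal C$ of a standard Gaussian vector. If $L$ is a uniform random subspace of codimension $j$, then
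\begin{equation}\label{eq:crofton}
\PP(J\ge j+1)\le\PP(\mathcal C\cap L\ne\{0\})\le\PP(J\ge j).
\end{equation}

\begin{lemma}[A Gaussian system of inequalities]\label{lem:system}
Suppose that $\omega\to\infty$ and $\Theta\,\cc(\omega)=d-b\sqrt d+o(\sqrt d)$. Let $(z_i)$ be a Poisson process with intensity $\Theta\,\ee^{z-z^2/2\omega^2}\dd z$. Let $\xi_i$ be independent standard Gaussian vectors in $\R^{d-1}$, independent of $(z_i)$. Then the probability that the system
\[\ip{\xi_i}y<z_i\quad\text{for all }i\]
has a solution tends to $\PP(2G\le b)$.
\end{lemma}
\begin{proof}
Condition on $z=(z_i)\in\R^n$. W.h.p.\ $n\ge d$ and some $z_i$ is negative. By the theorem of the alternative, the system has no solution if and only if the cone
\[\mathcal C:=\{\mu\in\R^n_+:\ip z\mu\le0\}\]
contains a nonzero $\mu$ with $\sum\mu_i\xi_i=0$. This last equation defines a uniform subspace of codimension $d-1$. By \eqref{eq:crofton}, it suffices to prove that $(J-d)/\sqrt d\Rightarrow2G-b$.

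Let $(G_i)$ be the Gaussian vector being projected, and put
\[S(\sigma):=\sum_iz_i(\sigma G_i-z_i)_+,\qquad M(\sigma):=\#\{i:\sigma G_i>z_i\}.\]
If $S(\hat\sigma)=0$, the projection is $(G_i-z_i/\hat\sigma)_+$, and $J=M(\hat\sigma)-1$. Both $S$ and $M$ are Poisson sums, with means $\Theta\,\mathsf s(\sigma,\omega^{-2})$ and $\Theta\,\mathsf m(\sigma,\omega^{-2})$, where $\Theta\sim d/\ee$.

Fix $A>0$ and let $|\sigma-\sigma_\omega|\le A/\sqrt d$. The increments of $S$ and $M$ between $\sigma_\omega$ and $\sigma$ have variance $O(\sqrt d)$. By \eqref{eq:ms} and Chebyshev's inequality,
\begin{align*}
S(\sigma)&=S(\sigma_\omega)+2\sqrt2\,d\,(\sigma-\sigma_\omega)+o_\PP(\sqrt d),\\
M(\sigma)&=M(\sigma_\omega)+\sqrt2\,d\,(\sigma-\sigma_\omega)+o_\PP(\sqrt d).
\end{align*}
These expansions are uniform in $\sigma$. Indeed, $S(\sigma)/\sigma$ is monotone, and so are the two parts of $M$ with $G_i>0$ and with $G_i<0$. Their means are $O(d)$-Lipschitz, so it suffices to use a finite grid whose mesh is a small multiple of $d^{-1/2}$.

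Since $S(\sigma_\omega)=O_\PP(\sqrt d)$ and $S$ is continuous, a zero $\hat\sigma=\sigma_\omega+O_\PP(d^{-1/2})$ exists w.h.p., and
\[J=M(\sigma_\omega)-\tfrac12S(\sigma_\omega)+o_\PP(\sqrt d).\]
The Poisson sum on the right has mean $\Theta\,\cc(\omega)$ and is asymptotically normal by Lyapunov's criterion. Substituting $a=\sigma G-z$ as in \eqref{eq:ms}, we find that its variance is equivalent to $d\,\E(1-za/2)^2$. Here $a$ is standard exponential, and $z+a\sim\mathcal N(2,2)$ is independent of $a$. Since $\E[za]=0$ and $\E[z^2a^2]=12$, the variance is $(4+o(1))d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
We may take $u=u_0$. Let $t$ be as in Lemma~\ref{lem:center}, and write $\omega=\omega(t)$, $\Theta=\Theta(t)$. To each Poisson point $X_i$ attach
\[V_i:=\sqrt d\,\frac{X_i'}{|X_i'|},\qquad z_i:=\omega\sqrt d\;\frac{t-X^1_i}{|X_i'|}.\]
Since the origin is interior to $K$, a linear form separating $tu_0$ from $K$ has a positive first coordinate. Hence $\rho(u_0)<t$ if and only if the system
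\begin{equation}\label{eq:sys}
\ip{V_i}y<z_i\quad\text{for all }i
\end{equation}
has a solution. For a density $m$ on $\R$, let $\pi(m)$ be the probability that \eqref{eq:sys} is solvable when $(z_i)$ is Poisson with intensity $m$ and the $V_i$ are independent and uniform on the sphere of radius $\sqrt d$. Note that $\pi$ is nonincreasing in $m$.

\emph{The two intensities.} Write a point as $X^1=t-\beta r$, $|X'|=r$. It lies in the ball when $r\le(1-t^2)/(\sqrt{1-t^2+\beta^2}-t\beta)$. Integrating $\lambda(d-1)\kappa_{d-1}r^{d-1}\dd r$ shows that our $z_i$ have intensity
\[m_1(z)=\frac{d-1}d\,\Theta\,\Bigl(\sqrt{1+\Bigl(\frac z{dt}\Bigr)^2}-\frac zd\Bigr)^{-d}.\]
On the other hand, multiply each inequality of Lemma~\ref{lem:system} by $\sqrt d/|\xi_i|$. That system then takes the form \eqref{eq:sys}, with intensity
\[m_2(z)=\Theta\,\E\bigl[s\,\ee^{sz-s^2z^2/2\omega^2}\bigr],\qquad s:=|\xi|/\sqrt d .\]
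Let $\ell:=\log^2d$. Uniformly for $|z|\le\ell$,
\begin{equation}\label{eq:close}
m_j(z)=\Theta\,\ee^{z-z^2/2\omega^2}\bigl(1+O(\ell^4/d)\bigr),\qquad j=1,2 .
\end{equation}
For $m_1$, expand the logarithm, using $dt^2\to\infty$ and $\omega^{-2}=(dt^2)^{-1}-d^{-1}$. For $m_2$, expand to second order around $s=1$, using that $\E(s-1)$ and $\E(s-1)^2$ are $O(1/d)$. The event $|s-1|>\ell^{-2}$ has probability at most $2\ee^{-cd/\ell^4}$ and contributes a negligible amount.

\emph{Truncation.} Let $m$ be $m_1$ or $(1+o(1))m_2$. We claim that
\begin{equation}\label{eq:trunc}
\pi(m)=\pi(m\mathbf 1_{[-\ell,\ell]})+o(1).
\end{equation}
For $z\le0$ we have $m_1(z)\le\Theta(1+|z|/d)^{-d}$, and the $m_2$-mass of $(-\infty,-\ell)$ is at most $\Theta\,\E\ee^{-s\ell}$. So w.h.p.\ no $z_i$ is below $-\ell$.

Next, by \eqref{eq:close} there are $(1+o_\PP(1))\,d\int_{-L}^L\ee^{z-1}\dd z$ points with $|z_i|\le L$. Each half-space $\{\ip\cdot\theta\ge\frac12\}$ with $|\theta|=1$ contains $V_i$ with probability at least $\frac14$. If $L$ is a large enough constant, the $\eps$-net theorem~\cite{HW} shows that w.h.p.\ every such half-space contains a $V_i$ with $|z_i|\le L$. Then every solution of the truncated system satisfies $|y|\le2L$.

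Choose such a solution, if there is one, as a function of the truncated system. A point with $z_i=z>\ell$ violates it with probability at most $\ee^{-z^2/16L^2}$. For $z\ge0$ we have $m_1(z)\le\Theta\ee^z$ and, by Gaussian concentration, $m_2(z)\le\Theta\,\ee^{z+1+(z+1)^2/2d}$. The mean number of violated constraints therefore tends to $0$, which proves \eqref{eq:trunc}.

By \eqref{eq:close}, \eqref{eq:trunc} and monotonicity, there is $\eps=O(\ell^4/d)$ such that
\[\pi((1+\eps)m_2)-o(1)\le\pi(m_1)\le\pi((1-\eps)m_2)+o(1).\]
Since $\eps=o(d^{-1/2})$, both bounds tend to $\PP(2G\le b)$ by \eqref{eq:window} and Lemma~\ref{lem:system}.
\end{proof}

\section{The radius-vector function over multiple directions}\label{sec:multi}
In this section we write $\omega:=\omega_*$ and
\[W(u):=\sqrt d\,\omega^2\bigl(1-\rho_*/\rho(u)\bigr).\]
By Theorem~\ref{thm:one}, $W(u)\Rightarrow2G$. The field of Theorem~\ref{thm:main} equals $W/(1-W/(\sqrt d\,\omega^2))$, so it suffices to prove that theorem for $W$.

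\subsection{Reduction to a linear program}
We have $1/\rho(u)=\max_{\eta\in K^\circ}\ip\eta u$, where $K^\circ$ is the polar body. Introduce coordinates $(h,y)\in\R\times\R^{d-1}$ by
\begin{equation}\label{eq:eta}
\omega\rho_*\eta=(\omega+h/\omega)u_0+y,
\end{equation}
and let $\mathcal K$ be the image of $K^\circ$ in these coordinates. The convex function
\[R(x):=\max\{h+\ip xy:(h,y)\in\mathcal K\},\qquad x\in\R^{d-1},\]
satisfies
\begin{equation}\label{eq:RW}
R(x)=R_0(x)-\sqrt{1+|x|^2/\omega^2}\;\frac{W(u(x))}{\sqrt d},\qquad R_0(x):=\omega\sqrt{\omega^2+|x|^2}-\omega^2 .
\end{equation}
Thus $R(x)\to|x|^2/2$ in probability. By convexity, this convergence is locally uniform on $\R^m$.

Let $(h(x),y(x))$ denote a maximizer. Write $y=(y^\parallel,y^\perp)\in\R^m\times\R^{d'}$, where $d':=d-1-m$. The key estimate is the following.

\begin{proposition}[Overlap of two maximizers]\label{prop:overlap}
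Fix $m$ and $M$. The convergences
\[h(x)\to-|x|^2/2,\qquad y^\parallel(x)\to x,\qquad\ip{y(x)-x}{y(x')-x'}\to q(|x-x'|)\]
hold in probability, uniformly over $x,x'\in\R^m$ of norm at most $M$ and over the choice of maximizers.
\end{proposition}

A Poisson point with $X_i^1>0$ imposes the constraint $h+\ip{g_i}y\le z_i$, where now
\[g_i:=\omega X_i'/X_i^1,\qquad z_i:=\omega^2(\rho_*/X_i^1-1).\]
We fix $L>0$ and look only at the points with $|z_i|\le L$, which we label $1,\dots,n$.

\begin{lemma}[The local constraints]\label{lem:local}
The measure $\frac1d\sum_{i\le n}\delta_{z_i}$ converges weakly, in probability, to $\ee^{z-1}\mathbf 1_{[-L,L]}(z)\dd z$. On an enlarged probability space, we can write $g_i=s_i\xi_i$, where $\max_i|s_i-1|=o_\PP(1)$ and the $\xi_i$ are independent standard Gaussian vectors, independent of $(z_i)$.
\end{lemma}
\begin{proof}
For $|z|\le L$ and $X^1=\rho_*/(1+z/\omega^2)$, we have
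\[1-(X^1)^2=(1-\rho_*^2)\bigl(1+(2z+o(1))/d\bigr).\]
The intensity $\lambda\kappa_{d-1}(1-(X^1)^2)^{(d-1)/2}\dd X^1$ thus becomes $(1+o(1))\Theta(\rho_*)\ee^z\dd z$, and $\Theta(\rho_*)\sim d/\ee$.

Next, $|X_i'|=\sqrt{1-(X_i^1)^2}\;U_i^{1/(d-1)}$ with $U_i$ uniform on $[0,1]$. Hence $|g_i|=(1+o_\PP(1))\sqrt d$, uniformly over the $O_\PP(d)$ points. The directions of the $g_i$ are uniform and independent of all these variables. Multiplying them by independent $\chi_{d-1}$ variables gives the $\xi_i$.
\end{proof}

We measure the violation of these constraints by the convex function
\[\mathcal V(h,y):=\Bigl(\frac1{d'}\sum_{i\le n}\bigl(\ip{\xi_i}y+(h-z_i)/s_i\bigr)_+^2\Bigr)^{1/2},\]
which vanishes on $\mathcal K$. Let $\mathcal V_0$ be the same function with all $s_i$ replaced by $1$. Then $\mathcal V-\mathcal V_0=o_\PP(1)$, uniformly for bounded $h$. Let $\Xi$ be the $n\times d'$ matrix with rows $\xi_i^\perp$.

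\subsection{Application of Gordon's inequality and of message passing}
We use Gordon's inequality~\cite{Gor} in the form given in~\cite{TOH}. Let $S\subset\R^{d'}$ and $S'\subset\R^n$ be compact, let $\psi$ be continuous, and let $\mathbf G\in\R^n$ and $\mathbf G'\in\R^{d'}$ be independent standard Gaussian vectors. Then, for every $c$,
\begin{equation}\label{eq:gordon}
\PP\Bigl(\min_{v\in S}\max_{\mu\in S'}\{\ip\mu{\Xi v}+\psi(v,\mu)\}<c\Bigr)\le2\,\PP\Bigl(\min_{v\in S}\max_{\mu\in S'}\{|v|\ip{\mathbf G}\mu+|\mu|\ip{\mathbf G'}v+\psi(v,\mu)\}\le c\Bigr).
\end{equation}
For $x\in\R^m$ and $\delta>0$, consider the convex sets
\begin{align*}
\mathcal D_x&:=\{(h,y):\mathcal V(h,y)\le\delta,\ h+\ip xy\ge|x|^2/2-\delta\},\\
\mathcal B_x&:=\{(h,y):|h+|x|^2/2|\le1,\ |y^\parallel-x|\le1,\ |y^\perp|\le2\}.
\end{align*}

\begin{lemma}[Stability]\label{lem:stab}
Given $\eps,M>0$, there are $\delta>0$ and $L_0$ such that, for each $L\ge L_0$, the following holds w.h.p. For every $|x|\le M$, if $\mathcal D_x$ meets $\mathcal B_x$, then $\mathcal D_x$ has diameter at most $\eps$.
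\end{lemma}
\begin{proof}
Fix $h$, $y^\parallel$ and $s\ge0$, and put $w_i:=h+\ip{\xi_i^\parallel}{y^\parallel}-z_i$. Apply \eqref{eq:gordon} conditionally on $w$. Take for $S$ the sphere of radius $s$, for $S'$ the nonnegative part of the unit ball, and $\psi=\ip\mu w$.

The min-max on the left is $\sqrt{d'}\min_{|y^\perp|=s}\mathcal V_0(h,y)$. The one on the right is at least $|(s\mathbf G+w)_+|-s|\mathbf G'|$. By Lemma~\ref{lem:local} and the law of large numbers,
\begin{equation}\label{eq:lower}
\mathcal V_0(h,y)\ge F_L(h,|y|)^{1/2}-|y^\perp|-o_\PP(1),\qquad F_L(h,\tau):=\int_{-L}^L\E(h+\tau G-z)_+^2\,\ee^{z-1}\dd z .
\end{equation}
The function $\mathcal V_0$ is $O_\PP(1)$-Lipschitz. Using a finite net of parameters $(h,y^\parallel,s)$, we see that \eqref{eq:lower} holds uniformly on bounded sets. As $L\to\infty$, $F_L(h,\tau)\to2\ee^{h-1+\tau^2/2}$ locally uniformly.

Consider the limiting conditions, with $s=|y^\perp|$:
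\[2\ee^{h-1+|y|^2/2}\le s^2,\qquad\gamma:=h+\ip xy-|x|^2/2\ge0 .\]
The first one reads $\exp\bigl(s^2/2-1+|y^\parallel-x|^2/2+\gamma\bigr)\le s^2/2$. Since $\ee^{a-1}>a$ for $a\ne1$, they force $(h,y^\parallel,s)=(-|x|^2/2,x,\sqrt2)$.

By compactness, given a small $\eps'>0$, we can choose $\delta$ and $L_0$ so that w.h.p.\ every point of $\mathcal D_x\cap\mathcal B_x$ has $(h,y^\parallel,s)$ within $\eps'$ of this triple, for all $|x|\le M$. Then $\mathcal D_x$ avoids the boundary of $\mathcal B_x$. If it meets $\mathcal B_x$, it is contained in it by convexity. For two points of $\mathcal D_x$, the midpoint is also in $\mathcal D_x$, so
\[|y_1^\perp-y_2^\perp|^2=2|y_1^\perp|^2+2|y_2^\perp|^2-|y_1^\perp+y_2^\perp|^2=O(\eps').\qedhere\]
\end{proof}

It remains to exhibit points of $\mathcal D_{x_1}$ and $\mathcal D_{x_2}$ whose inner product can be computed. We use the state evolution theorem for approximate message passing~\cite{BM1}, in its version for matrix iterates~\cite{JM,GB}. The case we need is the following.

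Suppose that $n/d'\to\nu\in(0,\infty)$. Let $w_1,w_2\in\R^n$ be independent of $\Xi$, and suppose that the empirical law of $(w_{1,i},w_{2,i})$ converges, with its second moments, to the law of $(\mathsf w_1,\mathsf w_2)$. Define a centered Gaussian family $(\mathsf A_a^t)_{a=1,2;\,t\ge0}$, independent of $\mathsf w$, by its covariances $Q^{s,t}_{ab}$:
\[Q^{0,0}_{ab}=2\delta_{ab},\qquad Q^{0,t+1}_{ab}=0,\qquad Q^{s+1,t+1}_{ab}=\nu\,\E\bigl[(\mathsf A_a^s+\mathsf w_a)_+(\mathsf A_b^t+\mathsf w_b)_+\bigr].\]
Take $Y_1^0,Y_2^0\sim\mathcal N(0,2I/d')$, independent of each other and of everything else. Starting from $\mu_a^{-1}=0$, iterate
\begin{equation}\label{eq:amp}
\mu_a^t=(\Xi Y_a^t+w_a+\mu_a^{t-1})_+,\qquad Y_a^{t+1}=\nu\,\PP(\mathsf A_a^t+\mathsf w_a>0)\,Y_a^t-\frac1{d'}\Xi^{\mathsf T}\mu_a^t .
\end{equation}
The theorem states that, for fixed $s$ and $t$, in probability,
\begin{equation}\label{eq:se}
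\ip{Y_a^s}{Y_b^t}\to Q_{ab}^{s,t},\qquad\frac1{d'}\ip{\mu_a^s}{\mu_b^t}\to Q_{ab}^{s+1,t+1}.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:overlap}]
Fix $x_1,x_2\in\R^m$ and let $r:=|x_1-x_2|$. Run \eqref{eq:amp} with
\[w_{a,i}:=-|x_a|^2/2+\ip{\xi_i^\parallel}{x_a}-z_i .\]
Lemma~\ref{lem:local} provides the hypotheses; one may pass to subsequences and condition on $w$. The point
\[P_a^t:=\bigl(-|x_a|^2/2,\;(x_a,Y_a^t)\bigr)\]
has objective value exactly $|x_a|^2/2$ for the direction $x_a$. The first equation in \eqref{eq:amp} gives $\Xi Y_a^t+w_a\le\mu_a^t-\mu_a^{t-1}$. Hence, for $t\ge1$,
\[\mathcal V(P_a^t)^2\le Q_{aa}^{t+1,t+1}+Q_{aa}^{t,t}-2Q_{aa}^{t,t+1}+o_\PP(1).\]

Now let $L\to\infty$ with $t$ fixed. By dominated convergence, the recursion for $Q$ becomes
\[Q_{ab}^{s+1,t+1}=\int_\R\E\bigl[(U_a^s-z)_+(U_b^t-z)_+\bigr]\ee^{z-1}\dd z,\qquad U_a^t:=\mathsf A_a^t+\ip\zeta{x_a}-|x_a|^2/2,\]
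where $\zeta$ is an independent standard Gaussian vector in $\R^m$. If $Q_{aa}^{t,t}=2$, then $\E\exp(U_a^t)=\ee$. So Lemma~\ref{lem:kernel}(i) gives, by induction,
\[Q_{aa}^{t,t}=2,\qquad Q_{aa}^{t,t+1}=q_t(0),\qquad Q_{12}^{t,t}=q_t(r).\]
By Lemma~\ref{lem:kernel}(ii), $q_t(0)\to2$ and $q_t(r)\to q(r)$.

Given $\eps$, let $\delta$ be as in Lemma~\ref{lem:stab}. Choose first $t$ and then $L\ge L_0$ large enough. Then w.h.p.
\begin{equation}\label{eq:points}
P_a^t\in\mathcal D_{x_a}\cap\mathcal B_{x_a}\quad(a=1,2),\qquad|\ip{Y_1^t}{Y_2^t}-q(r)|\le\eps .
\end{equation}
We may require this for all pairs in a finite $\delta'$-net of the ball of radius $M$ in $\R^m$.

Let $x$ be a point of this ball within $\delta'$ of a net point $x_a$. The vector $y^\parallel(x)$ is a subgradient at $x$ of the restriction of $R$ to $\R^m$. Since $R\to|\cdot|^2/2$ locally uniformly, it has norm at most $M+2$ w.h.p., uniformly in $x$. Therefore, if $\delta'$ is small enough,
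\[h(x)+\ip{x_a}{y(x)}\ge R(x)-(M+2)\delta'\ge|x_a|^2/2-\delta .\]
Also $\mathcal V(h(x),y(x))=0$, so this maximizer lies in $\mathcal D_{x_a}$. By Lemma~\ref{lem:stab}, it is within $\eps$ of $P_a^t$. The proposition follows from \eqref{eq:points} and the continuity of $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:normals}]
By rotational invariance, take $u=u(0)$ and $u'=u(x)$ with $x\in\R^1$ and $|x|\to r$. The normal $n(u(x))$ is proportional to the maximizer $\eta$. By \eqref{eq:eta} and Proposition~\ref{prop:overlap},
\[\omega\,n(u(x))=\omega u_0+y(x)+o_\PP(1).\]
Finally $|y(0)|^2\to2$, and $|y(0)-y(x)|^2\to r^2+4-2q(r)=\Delta(r)^2$.
\end{proof}

\subsection{From the normals to the Gaussian field}
\begin{lemma}[Tightness]\label{lem:tight}
The processes $(W(u(x)))_{x\in\R^m}$ are tight for locally uniform convergence.
\end{lemma}
\begin{proof}
For fixed $u$, the maximizer $\eta(u)\in K^\circ$ is almost surely unique. The spherical gradient of $W$ at $u$ is then $-\sqrt d\,\omega\,\zeta(u)$, where $\zeta(u)$ is the projection of $\omega\rho_*\eta(u)$ onto $u^\perp$.

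By \eqref{eq:eta}, $|\zeta(u(x))|\le|h(x)|/\omega+|y(x)-x|$. Proposition~\ref{prop:overlap} shows that w.h.p.\ this is at most $2$ for all $|x|\le M$.

The law of $\zeta(u)$ is invariant under the rotations of $u^\perp$. So, for each $p$ and each unit vector $v\perp u$, the quantity
\[\E\Bigl[\bigl|\sqrt d\,\ip{\zeta(u)}v\bigr|^p\,\mathbf 1_{|\zeta(u)|\le2}\Bigr]\]
is bounded independently of $d$. Since $x\mapsto u(x)$ is $1/\omega$-Lipschitz, the gradient of $x\mapsto W(u(x))$ has $L^p$ norm $O_\PP(1)$ on the ball of radius $M$ in $\R^m$. Take $p>m$, and conclude by Morrey's inequality and the tightness of $W(u_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $x_1,\dots,x_J\in\R^m$ and $\theta_1,\dots,\theta_J\in\R$. Put $r_{jl}:=|x_j-x_l|$ and $v:=\sum_{j,l}\theta_j\theta_lC(r_{jl})$. By Lemma~\ref{lem:tight}, it suffices to prove that
\begin{equation}\label{eq:goal}
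\E\,\Bigl|\E\bigl[\ee^{i\sum\theta_jW(Ou(x_j))}\,\big|\,K\bigr]-\ee^{-v/2}\Bigr|\to0 .
\end{equation}

\emph{Step 1: randomizing the directions.} Fix $T>0$. Let $\mathbf G$ be a standard Gaussian vector in $\R^{d-1}$, independent of $K$ and $O$, and put $B:=\sqrt{T/(d-1)}\,\mathbf G$. We write $\E_{\mathbf G}$ for expectation with $K$ fixed. Let $M:=\max_j|x_j|+\sqrt T+3$ and
\[\widetilde R(x):=\max\{h+\ip xy:(h,y)\in\mathcal K,\ |y|\le M\}.\]
This function is $M$-Lipschitz. It agrees with $R$ near every point at which all maximizers satisfy $|y|<M$. Define
\[f_j(\mathbf G):=\sqrt{d-1}\,(R_0-\widetilde R)(x_j+B),\qquad\text{so that}\qquad|\nabla f_j|\le\sqrt T\,(M+|x_j|+|B|).\]
Any two points of $\R^{d-1}$ that are independent of $K$ can be rotated into $\R^2$, without changing the law of $K$. So Proposition~\ref{prop:overlap} applies to them when their norms are bounded. Together with \eqref{eq:RW}, it gives
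\begin{equation}\label{eq:fj}
f_j=W(u(x_j+B))+o_\PP(1),\qquad\nabla f_j=-\sqrt T\,\bigl(y(x_j+B)-x_j-B\bigr)+o_\PP(1).
\end{equation}
Let $\mathbf G_s:=s\mathbf G+\sqrt{1-s^2}\,\mathbf G'$, with $\mathbf G'$ an independent copy of $\mathbf G$, and let $B_s$ be the corresponding vector. Then $|x_j+B-x_l-B_s|^2\to r_{jl}^2+2T(1-s)$ in probability. By Proposition~\ref{prop:overlap} again,
\[\ip{\nabla f_j(\mathbf G)}{\nabla f_l(\mathbf G_s)}\to T\,q\Bigl(\sqrt{r_{jl}^2+2T(1-s)}\Bigr).\]
The bound on $\nabla f_j$ makes this an $L^1$ convergence, dominated in $s$. The integral of the limit over $s\in[0,1]$ is $C_T(r_{jl})$, where
\[C_T(r):=C(r)-C\bigl(\sqrt{r^2+2T}\bigr).\]
Put $m_j:=\E_{\mathbf G}f_j$ and $v_T:=\sum\theta_j\theta_lC_T(r_{jl})$. Proposition~A of the Appendix, applied with $K$ fixed, shows that $v_T\ge0$ and
\begin{equation}\label{eq:cond}
\E\,\Bigl|\E_{\mathbf G}\,\ee^{i\sum\theta_j(f_j-m_j)}-\ee^{-v_T/2}\Bigr|\to0 .
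\end{equation}
Letting $T\to\infty$ shows in particular that $C$ is a covariance function.

\emph{Step 2: the conditional means are small.} Since $m_j$ depends only on $K$, applying \eqref{eq:cond} to a single point gives
\[\E\,\ee^{i\theta f_j}=\ee^{-\theta^2C_T(0)/2}\,\E\,\ee^{i\theta m_j}+o(1).\]
By \eqref{eq:fj}, rotational invariance and Theorem~\ref{thm:one}, the left side tends to $\ee^{-2\theta^2}$. Now $C(0)=4$ by Lemma~\ref{lem:kernel}(iii). Hence $m_j$ converges in law to a centered Gaussian variable of variance $4-C_T(0)=C(\sqrt{2T})$, and this variance tends to $0$ as $T\to\infty$. With \eqref{eq:fj} and \eqref{eq:cond}, we obtain
\begin{equation}\label{eq:local}
\lim_{T\to\infty}\limsup_{d\to\infty}\;\E\,\Bigl|\E_{\mathbf G}\,\ee^{i\sum\theta_jW(u(x_j+B))}-\ee^{-v/2}\Bigr|=0 .
\end{equation}

\emph{Step 3: removing the randomization.} The polytope $O^{-1}K$ has the law of $K$. By Jensen's inequality, \eqref{eq:local} therefore remains true if $u$ is replaced by $Ou$ and the inner expectation is also taken over $O$.

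There is a rotation which fixes $\R^m$ and sends $\omega u_0+B^\perp$ to a positive multiple of $u_0$. It sends $u(x_j+B)$ to $u(x_j^B)$, where
\[x_j^B:=\frac{x_j+B^\parallel}{\sqrt{1+|B^\perp|^2/\omega^2}}\in\R^m,\]
and $x_j^B\to x_j$ in probability. This rotation is absorbed by the uniform matrix $O$. Lemma~\ref{lem:tight} then allows us to replace $x_j^B$ by $x_j$. The resulting quantity does not depend on $T$, and \eqref{eq:goal} follows.
\end{proof}

\section{Consequences on the volume and on Gaussian polytopes}\label{sec:cons}
For $t\in(-1,1)$, let $\Lambda(t)$ be the mean number of points in the cap above height $t$. Let $\bar t>0$ be the height of the centroid of this cap. Then
\begin{equation}\label{eq:centroid}
\bar t=\frac{\lambda\kappa_{d-1}(1-t^2)^{(d+1)/2}}{(d+1)\Lambda(t)},\qquad\text{so that}\qquad\frac{\Theta(t)}{\Lambda(t)}=\frac{d+1}d\cdot\frac{\bar t}t\ge1\quad(t>0).
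\end{equation}
The next lemma is a rewriting of a classical formula for the mean volume; see~\cite{KTT} for its binomial version.

\begin{lemma}[Mean volume]\label{lem:vol}
Let $\Gamma$ have the Gamma law with shape $d$. On $\{\Gamma<N\}$, define $H$ by $\Lambda(H)=\Gamma$. Then
\[\E|K|/\kappa_d=\E\bigl[H\bar H^{d-1}\mathbf 1_{\Gamma<N}\bigr].\]
\end{lemma}
\begin{proof}
The volume is the sum over the facets of $t/d$ times their area, where $t$ is the signed height of the facet. The simplex spanned by $d$ uniform points of $\B^{d-1}$ has mean squared volume $d\,(d+1)^{1-d}/(d-1)!$. With $r=\sqrt{1-t^2}$, the Mecke and Blaschke--Petkantschin formulas~\cite{SW} give
\[\frac{\E|K|}{\kappa_d}=\frac{(d+1)^{1-d}}{(d-1)!}\int_{-1}^1t\,\bigl(\lambda\kappa_{d-1}r^{d-1}\bigr)^d\,r^{2(d-1)}\,\ee^{-\Lambda(t)}\dd t .\]
Use \eqref{eq:centroid} and $\Lambda'=-\lambda\kappa_{d-1}r^{d-1}$.
\end{proof}

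\begin{proof}[Proof of Corollary~\ref{cor:vol}]
(i) Here $\beta:=d/\omega_*^2=o(\sqrt d)$. By Theorem~\ref{thm:one}, $(\rho(u)/\rho_*)^d\to1$ in probability. Integrating in polar coordinates gives $\E|K\cap\rho_*\B^d|\sim\kappa_d\rho_*^d$. It remains to prove that $\E|K|\le(1+o(1))\kappa_d\rho_*^d$.

Gr\"unbaum's inequality~\cite{Gru}, applied to the cap, gives $\Lambda(\bar H)\ge\Gamma/\ee$. Hence $\Theta(\bar H)\ge\Gamma/\ee$ by \eqref{eq:centroid}. By \eqref{eq:deriv}, if $\bar H>\rho_*$ then $(\bar H/\rho_*)^{\omega_*^2}\le\Theta(\rho_*)/\Theta(\bar H)$. Since $\Theta(\rho_*)=(1+O(\omega_*^{-2}))\,d/\ee$, we get in all cases
\[(\bar H/\rho_*)^d\le\ee^{O(d/\omega_*^4)}\max(1,d/\Gamma)^\beta .\]
The right side tends to $1$ in probability, and it is bounded in $L^2$ because $\beta=o(\sqrt d)$. As $H\le\bar H$, Lemma~\ref{lem:vol} concludes.

(ii) Here $\omega_*^2=O(\sqrt d)$. We use the conditional part of Theorem~\ref{thm:main} at $x=0$, together with $\PP(2G\ge1)>\frac14$. There is $c'>0$ such that, w.h.p., each of the sets $\{\rho^d\ge\ee^{c'}\rho_*^d\}$ and $\{\rho^d\le\ee^{-c'}\rho_*^d\}$ covers a quarter of the sphere. Whatever $r$ is, we have $|\rho^d/r^d-1|\ge1-\ee^{-c'}$ on one of them. Integrating over the sphere proves the claim.

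(iii) Let $a:=N^{-2/(d+1)}$. If $da$ is bounded away from $0$, the claim follows from (i) and $1-\rho_*\sim a/2$. Passing to subsequences, we may thus assume that $da\to0$.

Put $D:=1-H\bar H^{d-1}\mathbf 1_{\Gamma<N}$. The cap above height $1-2b$ contains an ellipsoid with semi-axes $b,\sqrt b,\dots,\sqrt b$. So $1-H\le2(\Gamma/N)^{2/(d+1)}$ on $\{\Gamma<N\}$, where also $D\le d(1-H)$. Hence, in all cases,
\[0\le D\le2da\,\Gamma^{2/(d+1)},\]
and $D/(da)$ is bounded in $L^2$. In probability, $\Lambda(H)$ and $\Lambda(\bar H)$ are of order $d$. By \eqref{eq:centroid}, so are $\Theta(H)$ and $\Theta(\bar H)$. This gives $1-H\sim1-\bar H\sim a/2$, so $D/(da)\to\frac12$ in probability. Therefore $1-\E|K|/\kappa_d=\E D\sim da/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Put $\omega(t):=t$ and $\Theta(t):=N\varphi(t)/t$. By \eqref{eq:c}, the equation $\Theta\,\cc=d$ reads $N\bar\Phi(k)=d$, so it defines the stated $\rho_*$, which tends to infinity. Since $-t(\log\Theta)'=t^2+1$, the expansion \eqref{eq:window} still holds.

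Suppose first that the number of points is Poisson with mean $N$. As before, $\rho(u_0)<t$ exactly when the system $\ip{X_i'}y<t(t-X_i^1)$ has a solution. This is precisely the system of Lemma~\ref{lem:system}, so the limit law of Theorem~\ref{thm:one} holds.

A sample of size $N$ can be placed w.h.p.\ between Poisson samples with means $(1\pm\eps)N$, where $N^{-1/2}\ll\eps\ll d^{-1/2}$. By monotonicity, it has the same limit law.

Lemma~\ref{lem:local} holds with $\xi_i=X_i'$ and $s_i=1+z_i/\omega_*^2$. The rest of Section~\ref{sec:multi} uses only that lemma, the limit law in one direction and rotational invariance. Finally, the value of the linear program is $1/\rho(c)$.
\end{proof}

\section*{Appendix}
For completeness we prove the interpolation bound used in Section~\ref{sec:multi}. It is a standard consequence of Stein's method on Gaussian space; compare~\cite{Cha}.

\begin{propA}[Gaussian interpolation]
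Let $\mathbf G,\mathbf G'$ be independent standard Gaussian vectors, and let $\mathbf G_s=s\mathbf G+\sqrt{1-s^2}\,\mathbf G'$. Let $f$ be locally Lipschitz with $\E|\nabla f(\mathbf G)|^2<\infty$, and put
\[\mathcal G:=\int_0^1\ip{\nabla f(\mathbf G)}{\nabla f(\mathbf G_s)}\dd s .\]
Then $\E\mathcal G=\operatorname{Var}f(\mathbf G)$ and, for every $v\ge0$,
\[\bigl|\E\,\ee^{i(f(\mathbf G)-\E f(\mathbf G))}-\ee^{-v/2}\bigr|\le\tfrac12\,\E|\mathcal G-v| .\]
\end{propA}
\begin{proof}
We use the Gaussian covariance identity
\[\operatorname{Cov}(g(\mathbf G),f(\mathbf G))=\int_0^1\E\ip{\nabla g(\mathbf G)}{\nabla f(\mathbf G_s)}\dd s .\]
Taking $g=f$ gives the first claim. For the second, assume that $f$ is centered and let $\psi(\tau):=\E\,\ee^{i\tau f(\mathbf G)}$. Taking $g=\ee^{i\tau f}$ gives $\psi'(\tau)=-\tau\,\E[\mathcal G\,\ee^{i\tau f(\mathbf G)}]$. Hence
\[\bigl|(\ee^{v\tau^2/2}\psi(\tau))'\bigr|\le\tau\,\ee^{v/2}\,\E|\mathcal G-v|\qquad\text{for }\tau\in[0,1].\]
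Integrate over $[0,1]$.
\end{proof}

\end{document}
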